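\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\N}{\mathbf N}
\newcommand{\Zp}{\mathbf Z_{(p)}}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\bK}{\mathbf K}
\newcommand{\dR}{\mathbf{dR}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\cHom}{\mathcal H\!om}
\newcommand{\x}[1]{\xi^{\{#1\}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
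\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title{\bf On the jet complexes of crystalline cohomology\\ of higher level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In crystalline cohomology of level $m$, the role of the de Rham complex is played by the jet complex of order $p^m$ of Le Stum and Quir\'os. Whether its terms are locally free has been an open problem since Miyatani found a gap in the original proof. We prove that they are, for all $p$ and $m$, in every dimension, and for log smooth schemes as well. We also give explicit bases. The proof places the jet complex in a family of complexes whose orders vary independently, as Vezzosi and Vinogradov did in characteristic zero.

For the whole family we deduce a Spencer resolution and an exact Poincar\'e lemma with arbitrary coefficients. For the logarithmic jet complex this lemma was previously known only modulo $p$.
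\end{abstract}

\tableofcontents

\section{Introduction}

Berthelot \cite{Be} attached to a smooth scheme over $\Zp$ a sheaf of differential operators of level $m$ for every $m\ge0$. For $m>0$ the corresponding cohomology is computed by the ordinary de Rham complex only up to torsion. Le Stum and Quir\'os \cite{LQ} therefore introduced the \emph{jet complex of order $p^m$}, a crystalline version of a complex of Lieberman \cite{Lie}. They proved a Poincar\'e lemma for it and later studied its Hodge filtration \cite{LQ2}.

It is stated in \cite[1.4]{LQ} that the terms of this complex are locally free. In 2011 Miyatani \cite[0.2]{Mi1} pointed out that the proof does not work. The Poincar\'e lemma without coefficients \cite[3.3]{LQ} is unaffected, but the proofs of the version with coefficients and of Frobenius descent \cite[4.7, 5.5]{LQ} depend on that statement. Miyatani recovered Frobenius descent by using a different complex. In \cite{Mi2} he recorded local freeness as still open, proved the logarithmic Poincar\'e lemma modulo $p$, and obtained the de Rham description of logarithmic crystalline cohomology of level $m$ \emph{provided that} the logarithmic jet complex has locally free terms. More recently Li \cite{Li} constructed a $q$-analogue of the jet complex, which we do not treat here. We know of no later solution of the problem.

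We prove local freeness in both the smooth and the logarithmic case (Theorem \ref{main} and Corollary \ref{jetfree}). The graded pieces of the Hodge filtration are locally free too. The Poincar\'e lemma then holds integrally and with arbitrary coefficients (Theorem \ref{poincare} and Corollary \ref{cris}).

The method comes from Vezzosi and Vinogradov \cite{VV}. They study Vinogradov's complexes $\dR_\sigma$, in which the $i$-th differential has its own order $\sigma_i$, and show that for smooth algebras of characteristic zero the cohomology is independent of $\sigma$. Their basic tool is a short exact ``gluing'' sequence that replaces two adjacent orders by their sum. It lowers the degree of forms but destroys the constancy of the order. It thus permits an induction which is not available inside the jet complex alone. At level $m$ the gluing sequences can produce torsion (Proposition \ref{torsion}). We show that they do not when all orders except the last are multiples of $p^m$.

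Two other ideas are borrowed. Using each relation to eliminate one monomial with invertible coefficient is already the plan of \cite[1.4]{LQ}. Sorting a monomial and cutting it into blocks is the usual way to treat Veronese rings \cite{ERT}, and our bases are of the kind which Priddy \cite{Pr} attaches to the dual of a Poincar\'e--Birkhoff--Witt algebra. What has to be sorted here is the $p$-adic digits of the exponents, according to their size.

Sections 2 and 3 contain the definitions, Section 4 the main theorem and Section 5 its cohomological consequences. One computation is left to the Appendix.

\begin{center}
{\bf Notations and Conventions}
\end{center}

\noindent $p,\ m$:\quad a prime and an integer $\ge0$, the level; $\N$ contains $0$;

\smallskip\noindent $X\to S$:\quad either a smooth morphism of $\Zp$-schemes (the \emph{smooth case}), or a flat log smooth morphism of fine log schemes on which $p$ is nilpotent (the \emph{logarithmic case}, where ``locally'' refers to the \'etale topology);

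\smallskip\noindent $\cO,\ n$:\quad the structure sheaf of $X$ and the rank of the sheaf of relative (logarithmic) $1$-forms;

\smallskip\noindent $J,K,L$:\quad elements of $\N^n$, ordered componentwise; $|K|$ is the sum of the entries, and $e_1,\dots,e_n$ is the standard basis;

\smallskip\noindent $\overline k=\fl{k/p^m}$ and $\displaystyle\langle a,b\rangle=\binom{a+b}{a}\frac{\overline a!\ \overline b!}{\overline{a+b}\,!}$;\quad for multi-indices, $\overline K!$ and $\langle J,L\rangle$ are the products over the components.

\smallskip
A \emph{type} is a finite or infinite sequence $\sigma=(\sigma_1,\sigma_2,\dots)$ in $\N$, and $\sigma(r)=(\sigma_1,\dots,\sigma_r)$. If $\sigma$ has length $r\ge1$, we put
\[
(\sigma,k)=(\sigma_1,\dots,\sigma_r,k),\qquad \sigma+k=(\sigma_1,\dots,\sigma_{r-1},\sigma_r+k).
\]
Tensor products are over $\cO$. They use the right module structure of the left factor and the left structure of the right factor. The words ``linear'', ``free'' and ``basis'' refer to left structures.

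\section{Jets of higher level}

Let $\cP^k$ be the sheaf of principal parts of level $m$ and order $k$ of $X/S$. We use the following facts from \cite[\S\S1.5, 2.1, 2.2]{Be}. For the logarithmic case see \cite{Mo} and \cite{Mi2}.

\begin{itemize}
\item[(J1)] Each $\cP^k$ is a commutative ring with a left and a right $\cO$-algebra structure, $\cP^0=\cO$, and there are compatible projections $\cP^k\to\cP^l$ for $l\le k$.

\item[(J2)] There are bimodule maps $\delta=\delta^{a,b}:\cP^{a+b}\to\cP^a\otimes\cP^b$ with $\delta(1)=1\otimes1$. They are coassociative, commute with the projections, and are the identity if $a=0$ or $b=0$.

\item[(J3)] A system of local (logarithmic) coordinates gives a basis $\x K$, $|K|\le k$, of $\cP^k$, with $\x0=1$. The projection to $\cP^l$ keeps the $\x K$ with $|K|\le l$ and kills the others. One has
\begin{equation}\label{delta}
\delta^{a,b}(\x K)=\sum_{|J|\le a,\ |L|\le b}c^K_{J,L}\ \x J\otimes\x L .
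\end{equation}
The constants $c^K_{J,L}$ are those obtained in $\mathbf Q[\xi_1,\dots,\xi_n]$ from $\x K=\xi^K/\overline K!$ and the ring homomorphism
\[
\delta(\xi_i)=\xi_i\otimes1+1\otimes\xi_i+\varepsilon\,\xi_i\otimes\xi_i ,
\]
where $\varepsilon=0$ in the smooth case and $\varepsilon=1$ in the logarithmic case.
\end{itemize}

We write $F^j\cP^k$ for the ideal spanned locally by the $\x K$ with $|K|\ge j$. For $1\le j\le k$ it is the kernel of $\cP^k\to\cP^{j-1}$, so it is independent of the coordinates.

If $p$ is nilpotent on $S$, the $\cP^k$ are quotients of the $m$-PD envelope $\cP$ of the (logarithmic) diagonal. Locally $\cP$ is free on all the $\x K$, and $\delta:\cP\to\cP\otimes\cP$ is given by the same constants.

The sheaf of differential operators of level $m$ is $\cD=\bigcup_k\cD_k$, where $\cD_k=\cHom(\cP^k,\cO)$ and $\Delta\Delta'=\Delta\circ(1\otimes\Delta')\circ\delta$. We denote by $\partial_K$ the basis dual to $\x K$.

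\begin{definition}
The \emph{digits} $K[i,j]$ of $K\in\N^n$, for $1\le i\le n$ and $0\le j\le m$, are the non-negative integers determined by
\[
K=\sum_{i,j}K[i,j]\,p^je_i,\qquad K[i,j]<p\ \text{ for } j<m .
\]
The top digits $K[i,m]$ are unbounded. We say that $J$ and $L$ \emph{add without carry} if $J[i,j]+L[i,j]<p$ for all $i$ and all $j<m$.
\end{definition}

\begin{lemma}\label{const}
{\rm(i)} The constants $c^K_{J,L}$ lie in $\Zp$ and vanish unless $J,L\le K\le J+L$.

{\rm(ii)} $c^{J+L}_{J,L}=\langle J,L\rangle$, and this is a unit if and only if $J$ and $L$ add without carry.

{\rm(iii)} If $J=p^{m+1}e_i$, then $c^K_{J,L}$ is a unit for $K=J+L$ and is divisible by $p$ otherwise.
\end{lemma}

\begin{proof}
The constants are products over the components, so we may take $n=1$. By the trinomial formula, the only constants that can be non-zero are
\begin{equation}\label{cformula}
c^{a+b-s}_{a,b}=\varepsilon^s\,\langle a,b-s\rangle\binom as\frac{\overline b!}{\overline{b-s}\,!},\qquad 0\le s\le\min(a,b),
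\end{equation}
where $\varepsilon^0=1$. Legendre's formula gives $v_p(k!/\overline k!)=\sum_{j=1}^m\fl{k/p^j}$, and hence
\begin{equation}\label{kummer}
v_p\langle a,b\rangle=\sum_{j=1}^m\Big(\fl{(a+b)/p^j}-\fl{a/p^j}-\fl{b/p^j}\Big).
\end{equation}
The $j$-th summand is the carry into position $j$ when $a$ and $b$ are added in base $p$. This proves (i), (ii) and the first half of (iii).

Let $a=p^{m+1}$. If $0<s<a$, then $p$ divides $\binom as$. If $s=a$, then $\overline b!/\overline{b-s}\,!$ is a product of $p$ consecutive integers. This proves the rest of (iii).
\end{proof}

\begin{remark}\label{model}
Let $H\subset\mathbf Q[\xi_1,\dots,\xi_n]$ be the $\Zp$-span of the $\x K$. Its quotients by the spans of the $\x K$ with $|K|>k$ satisfy (J1)--(J3) on a one-point space with $\cO=\Zp$. We call this the \emph{model case}. Every statement deduced from (J1)--(J3) applies to it.
\end{remark}

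\section{Higher de Rham complexes of level $m$}

In this Section we carry the modules of \cite{VV} over to level $m$ and identify the jet complex among the resulting complexes.

For a type $\sigma$ of length $r$ put $\cP^\sigma=\cP^{\sigma_r}\otimes\dots\otimes\cP^{\sigma_1}$. Factors are numbered from the right. There are linear maps
\[
\delta_0:\cP^{(\sigma_2,\dots,\sigma_r)}\to\cP^\sigma,\qquad
\delta_i:\cP^{(\sigma_1,\dots,\sigma_i+\sigma_{i+1},\dots,\sigma_r)}\to\cP^\sigma\quad(1\le i<r),
\]
where $\delta_0(y)=y\otimes1$ and $\delta_i$ applies $\delta^{\sigma_{i+1},\sigma_i}$ to the $i$-th factor.

\begin{definition}
The sheaf of \emph{forms of type $\sigma$ and level $m$} is
\[
\Lambda^\sigma=\cP^\sigma\Big/\sum_{i=0}^{r-1}\im\delta_i,\qquad\Lambda^\emptyset=\cO .
\]
Its \emph{Hodge filtration} $F^j\Lambda^\sigma$ is the image of the tensor product of the filtrations $F$. We write $\pi:\cP^k\otimes\Lambda^\sigma\to\Lambda^{(\sigma,k)}$ for the natural surjection.
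\end{definition}

\begin{proposition}[Gluing sequence]\label{gluing}
Let $\sigma$ have length $r\ge1$ and let $k\ge0$. The map $\delta_r:\cP^{\sigma+k}\to\cP^k\otimes\cP^\sigma$ induces a filtered map $\gamma$, and the sequence
\begin{equation}\label{glue}
\Lambda^{\sigma+k}\xrightarrow{\ \gamma\ }\cP^k\otimes\Lambda^\sigma\xrightarrow{\ \pi\ }\Lambda^{(\sigma,k)}\longrightarrow0
\end{equation}
is exact.
\end{proposition}

\begin{proof}
We check that $\delta_r$ sends $\im\delta_i$ into the image of $1\otimes\delta_i$ for $i<r$. For $i\le r-2$ the two maps act on different factors. For $i=r-1\ge1$ this is coassociativity. For $i=r-1=0$ it follows from $\delta(1)=1\otimes1$. So $\gamma$ exists, and it is filtered by Lemma \ref{const}(i). Since the tensor product is right exact, $\cP^k\otimes\Lambda^\sigma$ is the quotient of $\cP^{(\sigma,k)}$ by the images of $\delta_0,\dots,\delta_{r-1}$. Dividing further by the image of $\delta_r$ gives $\Lambda^{(\sigma,k)}$.
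\end{proof}

For $\sigma=\emptyset$, we read (\ref{glue}) as $\cO\to\cP^k\to\Lambda^{(k)}\to0$.

\begin{definition}
For an infinite type $\sigma$, the \emph{higher de Rham complex of level $m$} is
\[
\dR_\sigma:\quad 0\to\cO\xrightarrow{d}\Lambda^{\sigma(1)}\xrightarrow{d}\Lambda^{\sigma(2)}\xrightarrow{d}\cdots,\qquad d\omega=\pi(1\otimes\omega).
\]
One has $d^2=0$ because $1\otimes1=\delta(1)$.
\end{definition}

We now recall the jet complex of \cite{LQ} and \cite{Mi2}. Let $p$ be nilpotent on $S$, and put $I=\ker(\cP\to\cO)$ and $I^{\{k+1\}}=\ker(\cP\to\cP^k)$. The normalized \v Cech--Alexander complex is the tensor algebra $T=\bigoplus_rI^{\otimes r}\subset\bigoplus_r\cP^{\otimes r}$. It is a differential graded ring, with
\begin{equation}\label{cech}
d\omega=1\otimes\omega+\sum_{i=0}^r(-1)^{r+1-i}\delta_i\omega\qquad(\omega\in T^r).
\end{equation}
In particular $da=1\cdot a-a\cdot1\in\cP$ for $a\in\cO$, and $dx=1\otimes x-\delta x+x\otimes1$ for $x\in I$. The \emph{jet complex of order $k\ge1$} is the quotient $\Omega_k^\bullet$ of $T$ by the two-sided ideal generated by $I^{\{k+1\}}$ and $dI^{\{k+1\}}$. The complex of \cite{LQ} and \cite{Mi2} is $\Omega^\bullet_{p^m}$.

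\begin{proposition}\label{ident}
The natural maps $\varphi:I^{\otimes r}\to\Lambda^{(k,\dots,k)}$ induce an isomorphism of complexes $\Omega^\bullet_k\simeq\dR_{(k,k,\dots)}$, linear in each degree.
\end{proposition}

\begin{proof}
Write $\Lambda^r$ for the terms of $\dR_{(k,k,\dots)}$. By (\ref{cech}), $\varphi$ commutes with $d$. Since $\cP=\cO\cdot1\oplus I$, the module $\Lambda^{r+1}$ is generated by $d\Lambda^r$ and the image of $I\otimes\Lambda^r$. So $\varphi$ is surjective, by induction on $r$.

The kernel of $\varphi$ is a left ideal, is stable under $d$, and contains $x\omega$ for $x\in I^{\{k+1\}}$ and $\omega\in T$. It therefore contains $(dx)\omega=d(x\omega)+x\,d\omega$. Hence $\varphi$ induces a surjection $\Omega_k^r\to\Lambda^r$. It remains to find a left inverse.

For $y=a\cdot1+x\in\cP$, with $a\in\cO$ and $x\in I$, and for $\omega\in\Omega^r_k$, put
\[
y*\omega=a\,d\omega+x\omega .
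\]
For $b\in\cO$ we have $yb=ab\cdot1+(a\,db+xb)$, so $(yb)*\omega=y*(b\omega)$. Also $I^{\{k+1\}}$ acts as zero. Thus
\[
y_r\otimes\dots\otimes y_1\longmapsto y_r*(\cdots*(y_1*1))
\]
is a well defined linear map $\cP^{(k,\dots,k)}\to\Omega^r_k$. It kills $\im\delta_0$, since $d1=0$. It kills the other $\im\delta_i$, since $\delta(1)$ acts as $d^2=0$, while for $x\in I$ the element $\delta x=1\otimes x+x\otimes1-dx$ sends $\omega$ to
\[
d(x\omega)+x\,d\omega-(dx)\omega=0 .
\]
The induced map $\Lambda^r\to\Omega^r_k$ is the required left inverse.
\end{proof}

\section{Local freeness}

A type is \emph{divisible} if all its entries are positive multiples of $p^m$. A type $\sigma$ of length $r$ is \emph{admissible} if it is empty or $\sigma(r-1)$ is divisible. The last entry of an admissible type is thus arbitrary. If $\sigma$ is divisible, all three types in (\ref{glue}) are admissible.

We first describe the bases. A \emph{letter} is a pair $(i,j)$ with $1\le i\le n$ and $0\le j\le m$. Its \emph{weight} is $p^j$, and it is \emph{light} if $j<m$. Letters are ordered by weight first:
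\[
(i,j)<(i',j')\iff j<j',\ \text{ or }\ j=j'\text{ and }i<i' .
\]
The weight of a word is the sum of the weights of its letters. A word is \emph{standard} if it has no consecutive subword of either of the forms
\begin{equation}\label{forbidden}
\beta\alpha\quad(\beta>\alpha),\qquad\qquad\alpha^p\quad(\alpha\text{ light}).
\end{equation}
Let $w(K)$ be the non-decreasing word in which $(i,j)$ occurs $K[i,j]$ times. Then $w$ is a bijection from $\N^n$ to the standard words, and $w(K)$ has weight $|K|$. If $J$ and $L$ add without carry, $w(J+L)$ is a rearrangement of the concatenation $w(J)w(L)$. If $w(J)w(L)$ is standard, they do add without carry and $w(J+L)=w(J)w(L)$.

\begin{definition}\label{reduced}
Let $b$ be a positive multiple of $p^m$. A pair $(J,L)$ with $|L|\le b$ is \emph{$b$-normal} if either $J=0$, or $|L|=b$ and $w(J)w(L)$ is standard.

A \emph{sequence of type $\sigma$} is a tuple $\bK=(K_r,\dots,K_1)$ of multi-indices with $|K_i|\le\sigma_i$. Its \emph{degree} is $\sum|K_i|$. For admissible $\sigma$, the sequence is \emph{reduced} if $K_1\ne0$ and, for each $1\le i<r$, the pair $(K_{i+1},K_i)$ is not $\sigma_i$-normal. The empty sequence is reduced.
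\end{definition}

In local coordinates the monomials $\x\bK=\x{K_r}\otimes\dots\otimes\x{K_1}$ form a basis of $\cP^\sigma$. As the $F^j\cP^k$ are ideals, the monomials of degree $\ge j$ span the $j$-th step of the tensor product filtration.

\begin{theorem}[Local freeness]\label{main}
In the smooth and in the logarithmic case:

{\rm(i)} If $\sigma$ is admissible, $\Lambda^\sigma$ is locally free of finite rank. In any system of local coordinates, the classes of the $\x\bK$ with $\bK$ reduced of degree $\ge j$ form a basis of $F^j\Lambda^\sigma$.

{\rm(ii)} If $\sigma$ is a finite divisible type and $k\ge0$, then
\[
0\longrightarrow\Lambda^{\sigma+k}\xrightarrow{\ \gamma\ }\cP^k\otimes\Lambda^\sigma\xrightarrow{\ \pi\ }\Lambda^{(\sigma,k)}\longrightarrow0
\]
is exact, and locally split as a sequence of filtered modules.
\end{theorem}

Let $\sigma$ be an infinite divisible type and put $s_r=\sigma_1+\dots+\sigma_r$. The \emph{linearized differentials} are
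\begin{equation}\label{nabla}
\nabla=\gamma\pi=(1\otimes\pi)(\delta\otimes1):\ \cP^{k+\sigma_{r+1}}\otimes\Lambda^{\sigma(r)}\longrightarrow\cP^k\otimes\Lambda^{\sigma(r+1)} .
\end{equation}
Splicing the sequences in (ii) gives, for every $N\ge s_r$, an exact sequence
\begin{equation}\label{long}
0\to\cO\to\cP^N\xrightarrow{\nabla}\cP^{N-s_1}\otimes\Lambda^{\sigma(1)}\xrightarrow{\nabla}\cdots\xrightarrow{\nabla}\cP^{N-s_r}\otimes\Lambda^{\sigma(r)}\to\Lambda^{(\sigma(r),N-s_r)}\to0,
\end{equation}
which is again locally split as a sequence of filtered modules.

\begin{corollary}\label{jetfree}
Let $p$ be nilpotent on $S$ and let $k$ be a positive multiple of $p^m$, for instance $k=p^m$. Every term $\Omega^r_k$ of the (logarithmic) jet complex is locally free, and so are the graded pieces of its Hodge filtration. The ranks are given by
\[
\sum_{r\ge0}\rk(\Omega^r_k)\,(-t)^r=\Bigg((1-t)\sum_{s\ge0}\binom{n+sk}{n}t^s\Bigg)^{-1}.
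\]
\end{corollary}

\begin{proof}
The first assertion follows from Proposition \ref{ident} and Theorem \ref{main}(i). For the second, take $\sigma=(k,k,\dots)$ and $N=rk$ in (\ref{long}). The last term vanishes, as no entry of a reduced sequence is zero. Hence $\sum_{i=0}^r(-1)^i\binom{n+(r-i)k}{n}\rk\Omega^i_k=1$ for all $r$.
\end{proof}

\begin{examples}
(i) Let $m=0$ and $k=1$. Reduced sequences are strictly decreasing sequences of letters, and we recover the usual basis of the exterior algebra.

(ii) Let $p=2$, $m=1$, $n=2$ and $k=2$. Call the letters $x<y<x'<y'$, with weights $1,1,2,2$. The $1$-forms have a basis indexed by the words $x,\ y,\ xy,\ x',\ y'$. Among pairs of these words, the $2$-normal ones are $(u,y')$ for any $u$ and $(u,x')$ for $u\ne y'$. The numbers of reduced sequences are $1,5,16,48,\dots$, the coefficients of $(1+t)^2/(1-3t)$.
\end{examples}

The proof of Theorem \ref{main} has three steps. We show that the reduced monomials generate $\Lambda^{(\sigma,k)}$. We then show that their number is the difference of the numbers expected for the ranks of the first two terms of (\ref{glue}). These two terms involve shorter types, so induction on the length concludes the argument.

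\begin{lemma}\label{cut}
Let $b$ be a positive multiple of $p^m$ and let $a\ge0$. Then $(J,L)\mapsto J+L$ is a bijection from the $b$-normal pairs with $|J|\le a$ to the multi-indices $K$ with $|K|\le a+b$.
\end{lemma}

\begin{proof}
If $|K|\le b$, the only normal pair with sum $K$ is $(0,K)$. If $|K|>b$, the normal pairs with sum $K$ correspond to the terminal segments of $w(K)$ of weight exactly $b$, and they satisfy $|J|=|K|-b\le a$. There is at most one such segment.

To see that there is one, read $w(K)$ from right to left. The weights are non-increasing powers of $p$, at most $p^m$. So the weight of the next letter divides both $b$ and the weight already read. The partial sums therefore cannot jump over $b$.
\end{proof}

\begin{lemma}\label{span}
Let $\sigma$ be admissible. In $\Lambda^\sigma$, every monomial of degree $\ge j$ is a $\Zp$-linear combination of reduced monomials of degree $\ge j$.
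\end{lemma}

\begin{proof}
Let $M$ be the free $\Zp$-module on the symbols $\x\bK$, where $\bK$ has type $\sigma$ and degree $\ge j$. Let $M'\subset M$ be generated by the reduced ones and by the images under the $\delta_i$ of monomials of degree $\ge j$. These images are computed by (\ref{delta}), and they lie in $M$ by Lemma \ref{const}(i). We must show that $M'=M$. By Nakayama's lemma it suffices to show that $M'+pM=M$.

For multi-indices, write $L'\prec L$ if the largest letter whose multiplicities in $w(L')$ and $w(L)$ differ occurs less often in $w(L')$. For sequences, write $\bK'\prec\bK$ if $\bK'$ has larger degree, or if the degrees agree and $K'_i\prec K_i$ for the least $i$ with $K_i'\ne K_i$. This is a total order on a finite set. So it suffices to express each non-reduced $\x\bK$, modulo $M'+pM$, through monomials $\x{\bK'}$ with $\bK'\prec\bK$.

If $K_1=0$, then $\x\bK$ is the image of a monomial under $\delta_0$, so it lies in $M'$. Otherwise some pair $(J,L)=(K_{i+1},K_i)$ is $\sigma_i$-normal. Put $K=J+L$, and apply $\delta_i$ to the monomial in which this pair is replaced by $K$. This gives the element
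\[
\sum_{|J'|\le\sigma_{i+1},\ |L'|\le\sigma_i}c^K_{J',L'}\ \x{(K_r,\dots,K_{i+2},J',L',K_{i-1},\dots,K_1)}
\]
of $M'$. The coefficient of $\x\bK$ in it is a unit, by Lemma \ref{const}(ii).

Consider another term whose coefficient is not divisible by $p$. If $J'+L'\ne K$, it has larger degree, by Lemma \ref{const}(i). If $J'+L'=K$, then $L'\ne L$ and there is no carry. So no letter occurs more often in $w(L')$ than in $w(K)$. We claim that $L'\prec L$.

Let $\alpha$ be the largest letter with different multiplicities in $w(L')$ and $w(L)$, and suppose that it occurs more often in $w(L')$. Then the terminal segment $w(L)$ of $w(K)$ misses a copy of $\alpha$. Hence it contains no letter smaller than $\alpha$. Moreover $J\ne0$, which forces $|L|=\sigma_i$. Now $w(L')$ contains all letters of $w(L)$ and at least one more copy of $\alpha$. So $|L'|>\sigma_i$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
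Let $\sigma$ be divisible of length $r\ge1$ and let $k\ge0$. Let $B$ be the set of sequences $(J,K_r,\dots,K_1)$ with $|J|\le k$ and $(K_r,\dots,K_1)$ reduced of type $\sigma$. There is a degree-preserving bijection
\[
B\ \simeq\ \{\text{reduced sequences of type }(\sigma,k)\}\ \sqcup\ \{\text{reduced sequences of type }\sigma+k\}.
\]
\end{lemma}

\begin{proof}
The elements of $B$ for which $(J,K_r)$ is not $\sigma_r$-normal are exactly the reduced sequences of type $(\sigma,k)$. Send each of the others to $(J+K_r,K_{r-1},\dots,K_1)$. By Lemma \ref{cut}, it remains to prove that for a $\sigma_r$-normal pair $(J,K_r)$,
\[
(K_r,K_{r-1},\dots,K_1)\text{ is reduced}\iff(J+K_r,K_{r-1},\dots,K_1)\text{ is reduced}.
\]
This is trivial if $J=0$. Otherwise $|K_r|=\sigma_r\ge p^m$ and $w(J+K_r)=w(J)w(K_r)$. Both $K_r$ and $J+K_r$ are non-zero, which settles the case $r=1$.

For $r\ge2$ it is enough to see that $w(K_r)w(K_{r-1})$ is standard if and only if $w(J)w(K_r)w(K_{r-1})$ is. The ``if'' part is clear. Conversely, suppose that $w(K_r)w(K_{r-1})$ is standard. Since $w(J)w(K_r)$ is standard too, a subword (\ref{forbidden}) of the triple product must contain all of $w(K_r)$ and a further letter on each side. It then has at least three letters and weight greater than $p^m$. But $\beta\alpha$ has two letters, and $\alpha^p$ has weight at most $p^m$ when $\alpha$ is light.
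\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We work in local coordinates. Part (i) is clear for types of length at most one, and so is part (ii) for $\sigma=\emptyset$. Assume (i) for all admissible types of length $r\ge1$. Let $\sigma$ be divisible of length $r$ and let $k\ge0$. We prove (ii) for $\sigma$ and (i) for $(\sigma,k)$.

By the induction hypothesis, $\Lambda^{\sigma+k}$ has a basis indexed by the reduced sequences of type $\sigma+k$. Likewise $\cP^k\otimes\Lambda^\sigma$ has the basis $\x J\otimes\x\bK$, indexed by the set $B$ of Lemma \ref{count}. In both modules, $F^j$ is spanned by the basis elements of degree $\ge j$.

Let $G\subset\cP^k\otimes\Lambda^\sigma$ be the submodule spanned by the basis elements that are reduced of type $(\sigma,k)$. Consider
\[
\Phi=(\gamma,\text{inclusion}):\ \Lambda^{\sigma+k}\oplus G\longrightarrow\cP^k\otimes\Lambda^\sigma .
\]
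By Proposition \ref{gluing} and Lemma \ref{span}, $\Phi$ is surjective. By Lemma \ref{count}, its source and target are free of the same finite rank. So $\Phi$ is an isomorphism. Hence $\gamma$ is injective and $\pi$ maps $G$ isomorphically onto $\Lambda^{(\sigma,k)}$. The reduced monomials are thus a basis of $\Lambda^{(\sigma,k)}$, and by Lemma \ref{span} those of degree $\ge j$ span $F^j$. This is (i).

Finally, $\Phi$ maps $F^j$ of its source into $F^j$ of its target. These are direct summands of the same rank, since the bijection of Lemma \ref{count} preserves degrees. So $\Phi$ maps the first onto the second, which gives the filtered splitting in (ii).
\end{proof}

The divisibility hypothesis cannot be omitted.

\begin{proposition}\label{torsion}
Let $X$ be the affine space of dimension $n\ge1$ over $\Zp$. If $a,b\ge1$ and $p$ divides $\langle a,b\rangle$, then $\Lambda^{(b,a)}$ has non-zero $p$-torsion.
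\end{proposition}

\begin{proof}
The module is obtained from the model case by tensoring with a polynomial ring, so we may work in the model case. As $\varepsilon=0$, the relations are homogeneous for the total multi-index.

By (\ref{kummer}) there is $j\le m$ with $\fl{(a+b)/p^j}>\fl{a/p^j}+\fl{b/p^j}$. Put $k=p^j\fl{(a+b)/p^j}$. The component of multi-index $ke_1$ has the generators $\x{ue_1}\otimes\x{ve_1}$, where $u+v=k$, $0\le u\le a$ and $1\le v\le b$. It has one relation, with the non-zero coefficients $\langle u,v\rangle$. For each such pair $\fl{u/p^j}+\fl{v/p^j}<k/p^j$. So all these coefficients are divisible by $p$, and the relation divided by $p$ is a non-zero torsion element.
\end{proof}

If $p^m$ does not divide $b$, the Proposition applies to any $a\ge1$ such that $p^m$ divides $a+b$. For $p=2$ it also applies to $a=b$.

\section{The Poincar\'e lemma and rigidity}

In this Section $\sigma$ is an infinite divisible type. Put $\Theta_r=\cHom(\Lambda^{\sigma(r)},\cO)$. By Theorem \ref{main} it is locally free of finite rank, and the dual of $\cP^k\otimes\Lambda^{\sigma(r)}$ is $\cD_k\otimes\Theta_r$.

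Let $\iota:\Theta_{r+1}\to\cD_{\sigma_{r+1}}\otimes\Theta_r$ be the dual of $\pi$. By the definition of the product in $\cD$, the dual of (\ref{nabla}) is $\Delta\otimes\theta\mapsto\Delta\cdot\iota(\theta)$. Taking the union over $k$ gives a complex of left $\cD$-modules, the \emph{Spencer complex}
\[
\Sp_\sigma:\quad\cdots\to\cD\otimes\Theta_2\to\cD\otimes\Theta_1\to\cD .
\]
It is augmented to $\cO$ by $\Delta\mapsto\Delta(1)$.

For a left $\cD$-module $\cM$ put $\dR_\sigma(\cM)=\cHom_\cD(\Sp_\sigma,\cM)$. Its terms are $\cM\otimes\Lambda^{\sigma(r)}$, and its differential is given locally by the Taylor formula
\begin{equation}\label{taylor}
d(e\otimes\omega)=\sum_{|K|\le\sigma_{r+1}}\partial_Ke\otimes\pi(\x K\otimes\omega).
\end{equation}
In particular $\dR_\sigma(\cO)=\dR_\sigma$.

\begin{theorem}\label{poincare}
In the smooth and in the logarithmic case:

{\rm(i)} $\Sp_\sigma$ is a resolution of $\cO$ by locally free $\cD$-modules of finite rank. Hence, for every left $\cD$-module $\cM$,
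\[
\dR_\sigma(\cM)\simeq R\cHom_\cD(\cO,\cM).
\]

{\rm(ii)} If $\tau$ is divisible and $\tau_i\ge\sigma_i$ for all $i$, the projection $\dR_\tau(\cM)\to\dR_\sigma(\cM)$ is a quasi-isomorphism.

{\rm(iii)} If $p$ is nilpotent on $S$, the complex
\begin{equation}\label{lin}
0\to\cO\to\cP\xrightarrow{\nabla}\cP\otimes\Lambda^{\sigma(1)}\xrightarrow{\nabla}\cP\otimes\Lambda^{\sigma(2)}\to\cdots,\qquad\nabla=(1\otimes\pi)(\delta\otimes1),
\end{equation}
has locally an $\cO$-linear contracting homotopy.
\end{theorem}

For $\sigma=(p^m,p^m,\dots)$, the exactness of (\ref{lin}) is due to Le Stum and Quir\'os \cite[3.3]{LQ} in the smooth case, and to Miyatani \cite{Mi2} modulo $p$ in the logarithmic case. Part (ii) is the level $m$ counterpart of the main theorem of \cite{VV}.

\begin{proof}
(i) The sequences (\ref{long}) are locally split, so their duals are exact. In any fixed range of degrees, the augmented Spencer complex is the union of these duals for large $r$ and $N$. Hence it is exact.

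(ii) The projections $\Lambda^{\tau(r)}\to\Lambda^{\sigma(r)}$ are compatible with $\pi$. Their duals give a morphism $\Sp_\sigma\to\Sp_\tau$ of resolutions of $\cO$, and (i) applies.

(iii) Let $\Lambda_H^{\sigma(r)}$ denote the modules of forms in the model case (Remark \ref{model}). Consider
\[
C:\quad0\to\Zp\to H\to H\otimes\Lambda_H^{\sigma(1)}\to H\otimes\Lambda_H^{\sigma(2)}\to\cdots,
\]
with the same formula for the differential. Let $p^h=0$ on $S$. By (J3), the complex (\ref{lin}) is locally $\cO\otimes_{\mathbf Z/p^h}(C/p^hC)$.

We show in the Appendix that $C/pC$ is exact. The terms of $C$ are free over $\Zp$ by Theorem \ref{main}. So $C/p^hC$ has a finite filtration with quotients $C/pC$, and is exact too. Its terms are free, hence injective, over $\mathbf Z/p^h$. An exact complex of injective modules that is bounded on the left is contractible.
\end{proof}

Now let $p$ be nilpotent on $S$, and give $S$ an $m$-PD structure as in \cite{LQ} or \cite{Mi2}. Let $u$ be the projection from the (logarithmic) crystalline topos of level $m$ of $X/S$ to the topos of $X$. The value $\cE_X$ of a crystal $\cE$ on $X$ is a left $\cD$-module. We use two standard properties of the linearization functor $\cL$, which do not involve the jet complex. See \cite{LQ} and \cite{Mi2}, and \cite[\S6]{BO} for level $0$.

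\begin{itemize}
\item[(L1)] An object $Y$ of the site has locally a retraction $g:Y\to X$, and then $\cL(\mathcal F)_Y=g^*(\cP\otimes\mathcal F)$ for every $\cO$-module $\mathcal F$. A differential operator of level $m$ induces the pull-back of its linearization.

\item[(L2)] For a crystal $\cE$ one has $\cE\otimes\cL(\mathcal F)\simeq\cL(\cE_X\otimes\mathcal F)$, and $Ru_*\cL(\mathcal F)=\mathcal F$. Both identifications are compatible with differential operators.
\end{itemize}

\begin{corollary}\label{cris}
For every (logarithmic) crystal of modules $\cE$ of level $m$ on $X/S$, flat or not, there is a canonical isomorphism $Ru_*\cE\simeq\dR_\sigma(\cE_X)$. In particular
\[
Ru_*\cE\ \simeq\ \cE_X\otimes\Omega^\bullet_{p^m}.
\]
\end{corollary}

\begin{proof}
By (L1), the value on $Y$ of the augmented complex $\cE\to\cE\otimes\cL(\dR_\sigma)$ is locally the tensor product of $\cE_Y$ with the pull-back of (\ref{lin}). It is exact by Theorem \ref{poincare}(iii). Apply $Ru_*$ and use (L2). The last assertion follows from Proposition \ref{ident}.
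\end{proof}

\section{Appendix}

We prove that the complex $C/pC$ of Section 5 is exact. We work in the model case, with $\varepsilon=0$ or $1$, and reduce everything modulo $p$.

Let $E=\cD/p\cD$. It has the $\Fp$-basis $\partial_K$, with
\[
\partial_J\partial_L=\sum_Kc^K_{J,L}\,\partial_K .
\]
It is commutative, since $c^K_{J,L}=c^K_{L,J}$. By Lemma \ref{const}(i) and (ii), the product $\prod_{i,j}(\partial_{p^je_i})^{K[i,j]}$ is a non-zero multiple of $\partial_K$ plus terms of lower order. So $E$ is generated by the finitely many $\partial_{p^je_i}$ with $j\le m$, and is noetherian.

The module $E^*=\Hom_{\Fp}(E,\Fp)$ is injective over $E$. Identify $H/pH$ with the space of functionals that vanish on all but finitely many $\partial_K$. The action of $E$ on it is
\begin{equation}\label{action}
\partial_L\,\x K=\sum_Jc^K_{J,L}\,\x J .
\end{equation}

\begin{lemma}\label{inj}
$H/pH$ is an injective $E$-module.
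\end{lemma}

\begin{proof}
Put $z_i=\partial_{p^{m+1}e_i}$ and $\mathfrak a=(z_1,\dots,z_n)$. By Lemma \ref{const}(iii), $z_i\partial_L$ is a non-zero multiple of $\partial_{L+p^{m+1}e_i}$. Hence the ideal $(z_1^N,\dots,z_n^N)$ is spanned by those $\partial_K$ for which some entry of $K$ is at least $Np^{m+1}$. These ideals are cofinal with the powers of $\mathfrak a$. So $H/pH$ consists exactly of the elements of $E^*$ killed by a power of $\mathfrak a$. Over a noetherian ring, the $\mathfrak a$-power torsion submodule of an injective module is injective \cite[Lemma III.3.2]{Ha}.
\end{proof}

Theorem \ref{poincare}(i) was deduced from (J1)--(J3) alone, so it holds in the model case. There the augmented Spencer complex is an exact complex of free $\Zp$-modules, and it stays exact modulo $p$. Thus $\Sp_\sigma/p$ is a resolution of $\Fp$ over $E$.

Apply the functor $\Hom_E(-,H/pH)$, which is exact by Lemma \ref{inj}. The space $\Hom_E(\Fp,E^*)$ is the line spanned by the augmentation of $E$, which is the element $1\in H/pH$. The other terms become $(H\otimes\Lambda_H^{\sigma(r)})/p$. By (\ref{taylor}) and (\ref{action}), the differential is
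\[
\x K\otimes\omega\longmapsto\sum_{J,\ |L|\le\sigma_{r+1}}c^K_{J,L}\ \x J\otimes\pi(\x L\otimes\omega),
\]
that is, $(1\otimes\pi)(\delta\otimes1)$. The exact complex so obtained is $C/pC$. \qed

\begin{thebibliography}{ERT}

\bibitem[Be]{Be} P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. (4) 29 (1996), 185--272.

\bibitem[BO]{BO} P. Berthelot, A. Ogus, \emph{Notes on Crystalline Cohomology}, Princeton University Press, 1978.

\bibitem[ERT]{ERT} D. Eisenbud, A. Reeves, B. Totaro, \emph{Initial ideals, Veronese subrings, and rates of algebras}, Adv. Math. 109 (1994), 168--187.

\bibitem[Ha]{Ha} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem[LQ]{LQ} B. Le Stum, A. Quir\'os, \emph{The exact Poincar\'e lemma in crystalline cohomology of higher level}, J. Algebra 240 (2001), 559--588.

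\bibitem[LQ2]{LQ2} B. Le Stum, A. Quir\'os, \emph{The filtered Poincar\'e lemma in higher level (with applications to algebraic groups)}, arXiv:math/0409564.

\bibitem[Li]{Li} K. Li, \emph{$q$-de Rham complexes of higher level}, arXiv:2401.02057.

\bibitem[Lie]{Lie} D. Lieberman, \emph{Generalizations of the de Rham complex with applications to duality theory and the cohomology of singular varieties}, Rice Univ. Studies 59 (1973), 57--70.

\bibitem[Mi1]{Mi1} K. Miyatani, \emph{Finiteness of crystalline cohomology of higher level}, Ann. Inst. Fourier 65 (2015); arXiv:1104.3299.

\bibitem[Mi2]{Mi2} K. Miyatani, \emph{Logarithmic exact crystalline Poincar\'e lemma of higher level modulo $p$}, arXiv:1403.4137.

\bibitem[Mo]{Mo} C. Montagnon, \emph{G\'en\'eralisation de la th\'eorie arithm\'etique des $\mathcal D$-modules \`a la g\'eom\'etrie logarithmique}, Th\`ese, Universit\'e de Rennes 1, 2002.

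\bibitem[Pr]{Pr} S. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem[VV]{VV} G. Vezzosi, A. M. Vinogradov, \emph{On higher order analogues of de Rham cohomology}, Differential Geom. Appl. 19 (2003), 29--59.

\end{thebibliography}

\end{document}
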